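\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ER}{\exists\R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\crr}{cr}

\begin{document}

\title[Representation of Partial Orders by Balls]{Representation of Partial Orders\\ by Balls of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Sphere orders are the inclusion orders of finitely many balls in a Euclidean space or, equivalently, the finite causal orders of a Minkowski space-time. Some posets are not sphere orders, by a theorem of S.~Felsner, P.~Fishburn and W.~Trotter (1999). Recognizing the inclusion orders of circles on a plane is complete for the existential theory of the reals, $\ER$, as was shown by J.~Cardinal (2024). This paper proves that it is $\ER$-hard even to distinguish posets representable by circles from posets that are not representable by balls of any dimension. Hence recognition is $\ER$-complete in every dimension $d\geq 2$, and also when the dimension is unrestricted. The main tool is a finite configuration of circles whose inclusion order is almost rigid in all dimensions. We also give a short proof that the product of three $298$-element chains is not a sphere order.
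\end{abstract}

\maketitle

\section{Introduction}

Representations of posets by inclusion of geometric figures go back to B.~Dushnik and E.W.~Miller \cite{DM}, who showed that the inclusion orders of segments on a line are the posets of order dimension at most two. These can be recognized in polynomial time. Replacing segments by discs gives the \emph{circle orders}, and allowing balls of arbitrary dimension gives the \emph{sphere orders}; see the survey by P.C.~Fishburn and W.T.~Trotter \cite{FT}.

The same posets arise in physics. If the radius is read as time, then inclusion of balls in $\R^d$ is the causal order of the $(d+1)$-dimensional Minkowski space-time. Motivated by the theory of causal sets \cite{BLMS}, D.A.~Meyer \cite{Me93} studied the smallest dimension in which a given poset can be represented, called its Minkowski dimension. G.~Brightwell and P.~Winkler \cite{BW} raised the question of its existence:

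\begin{problem}\label{prob1}
Is every finite poset a sphere order?
\end{problem}

E.R.~Scheinerman and J.C.~Wierman \cite{SW} had shown that the infinite poset $\mathbb{Z}^3$ is not a circle order. Problem \ref{prob1} was answered by S.~Felsner, P.C.~Fishburn and W.T.~Trotter \cite{FFT}: a product of three sufficiently long finite chains is not a sphere order. Their proof is a long Ramsey-theoretic argument, and it does not name a length that suffices. Recently, D.A.~Meyer \cite{Me26} proved that the Boolean lattice with six atoms, whose order dimension is six, is not a sphere order.

Since some posets are representable and others are not, one would like to tell them apart.

\begin{problem}\label{prob2}
How hard is it to decide whether a finite poset is representable by balls in $\R^d$, for a fixed $d$? How hard is it to decide whether it is a sphere order?
\end{problem}

P.J.~Tanenbaum, M.T.~Goodrich and E.R.~Scheinerman \cite{TGS} treated the related orders of points and half-spaces. The closest result to ours is due to J.~Cardinal \cite{Ca}, who proved that the case $d=2$ is complete for the existential theory of the reals, $\ER$, even for bipartite posets; see also \cite[entry CG15]{SCM}. To our knowledge, Problem \ref{prob2} has remained open for every $d\geq 3$, including the physical case $d=3$, and for unrestricted dimension. Bipartite posets cannot help with the last case, since all of them are sphere orders.

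We settle all these cases by one reduction.

\begin{theorem}\label{main}
Given a sentence of the existential theory of the reals, one can compute in polynomial time a poset which is a circle order if the sentence is true, and is not a sphere order if the sentence is false.
\end{theorem}

\begin{corollary}\label{cor}
Recognition of sphere orders is $\ER$-complete. So is recognition of posets representable by balls in $\R^d$, for every fixed $d\geq 2$.
\end{corollary}

The idea of a carousel-type rule comes from K.~Adaricheva and M.~Bolat \cite{AB}, who found a convex geometry that is not representable by circles. They encode circles by the end points of their projections on lines, and prove a rule about a few circles, the Weak Carousel rule, which every representation must obey. Then they exhibit an abstract structure that violates it. Their rule is planar and concerns convex hulls, whereas we use two rules about inclusion that hold in all dimensions.

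The first is the Crossing rule. We apply it repeatedly around cycles of four tangent circles, arranged in a grid according to the end points of their projections. Each round squares the amount by which a representation may deviate from tangency. To start this process we need an initial estimate, which is the Rigidity property of Theorem \ref{rigid}. It is a finite version, with no restriction on the dimension of the target, of the theorem of A.D.~Alexandrov \cite{Al} and E.C.~Zeeman \cite{Ze} that causal order determines geometry.

The second rule, the Carousel rule for balls, compares projections on three lines. It makes the theorem of \cite{FFT} explicit, without Ramsey theory.

\begin{theorem}\label{cube}
The product of three $298$-element chains is not a sphere order.
\end{theorem}

The paper is arranged as follows. Section \ref{Background} contains definitions and the results that we quote. The Rigidity property is proved in Section \ref{Rigidity}, with the geometric lemmas postponed to Section \ref{Lemmas}. Theorem \ref{main} is proved in Section \ref{Recognition}, and Theorem \ref{cube} in Section \ref{Example}. Section \ref{CR} lists open problems. Two routine steps of the reduction are kept in the appendices.

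\section{Background}\label{Background}

Let $M=\R\times\ell^2$, with the Euclidean norm $|\cdot|$, and let $M^d=\R\times\R^d\subseteq M$. A point $p=(t,x)$ stands for the ball with radius $t$ and center $x$. Put $Q(p)=t^2-|x|^2$, and denote the associated bilinear form by $Q(p,q)$. We write $(t,x)\leq(t',x')$ if $t'-t\geq|x'-x|$, and use $\ll$ when this inequality is strict. For positive radii, $\leq$ is inclusion. Negative radii are harmless, since a constant may be added to all radii. Points $p,q$ are comparable iff $Q(p-q)\geq0$. We call them \emph{tangent} if $Q(p-q)=0$.

\begin{definition}
A \emph{representation} of a finite poset $P$ is an order embedding $f:P\to M$. It is \emph{strict} if no two distinct images are tangent. The poset is a \emph{sphere order} if it has a representation, and a \emph{circle order} if it has one in $M^2$.
\end{definition}

Every representation becomes strict when all radii are multiplied by $1+\varepsilon$, for a small $\varepsilon>0$. Every representation can be moved into $M^{|P|}$ by an isometry of $\ell^2$.

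A point $(t,x_1,x_2)\in M^2$ is also written as $[u,v,y]$, where $u=t+x_1$, $v=t-x_1$ and $y=x_2$. Thus the circle projects on the first axis to the segment with end points $-v$ and $u$, and $Q=uv-y^2$.

We will use the classical coordinates of Lie sphere geometry \cite{Ce}. On the real Hilbert space $V=\CC\times(\R\times\ell^2)$ consider the form
\[
\ip{(a,w)}{(a',w')}=w\cdot w'-\operatorname{Re}(a\overline{a'}).
\]
Unless stated otherwise, orthogonality refers to this form. A nonzero vector $z$ is \emph{null} if $\ip zz=0$, and $[z]$ denotes its projective class. A subspace is \emph{isotropic} if the form vanishes on it. For $p=(t,x)$ put
\[
\xi(p)=\Big(\frac{1-Q(p)}2+it,\ \frac{1+Q(p)}2,\ x\Big).
\]
Then $\ip{\xi(p)}{\xi(q)}=Q(p-q)/2$. The positive multiples of the vectors $\xi(p)$ are exactly the null vectors $(a,r,x)$ with $\operatorname{Re}a+r>0$.

The form has negative index two, which has three consequences:
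\begin{enumerate}
\item[(V1)] isotropic subspaces have dimension at most two;
\item[(V2)] if $a,b$ are null and $\ip ab\neq0$, then orthogonal null vectors in $\{a,b\}^\perp$ are proportional;
\item[(V3)] the orthogonal complement of a subspace of signature $(2,2)$ is positive definite.
\end{enumerate}

\begin{definition}
Let $G$ be the group of bounded invertible operators on $V$ preserving the form. For $g\in G$ and $p\in M$, let
\[
F_g(p)=(e^{i\tau_g(p)},w_g(p)),\qquad |w_g(p)|=1,
\]
be the positive multiple of $g\xi(p)$ of this shape. The function $\tau_g:M\to\R$ is chosen continuous, so it is unique up to a multiple of $2\pi$.
\end{definition}

The class $\ER$ consists of the problems reducible in polynomial time to the existential theory of the reals. It contains NP. We quote two results.

\begin{theorem}[Schaefer \cite{Sc}]\label{ball}
It is $\ER$-complete to decide whether finitely many integer polynomials of degree at most two have a common zero in the unit ball.
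\end{theorem}

\begin{theorem}[a consequence of \cite{JPT}]\label{gap}
There is a constant $C$ with the following property. Let $T\subseteq\R^n$ be a compact connected set defined by a system of non-strict polynomial inequalities, and let $h$ be a polynomial that is positive on $T$. Suppose all these polynomials are rational, have degree at most four, and have total bit length at most $L$, where $L\geq n\geq2$. Then $h\geq2^{-2^{L^C}}$ on $T$.
\end{theorem}

\section{The Rigidity Property for Circles}\label{Rigidity}

In this section we show that a sufficiently rich finite set of circles has essentially one representation. We normalize a sequence of representations, pass to a limit, and identify the limit. The three lemmas used on the way are proved in Section \ref{Lemmas}.

\begin{definition}
Let $f$ be a representation of a finite set $N\subseteq M^2$. A point $x\in M$ \emph{shadows} $p\in M^2$ if, for all $a\in N$, the relation $a\ll p$ implies $f(a)\leq x$, and $p\ll a$ implies $x\leq f(a)$.
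\end{definition}

\begin{theorem}\label{rigid}
For every bounded $B\subseteq M^2$ and every $\eta>0$ there is a finite set $N\subseteq M^2$ of rational points with the following property. For every strict representation $f:N\to M$, the set of points shadowing members of $B$ has an order embedding $\Phi$ into $M$ such that $|\Phi(x)-p|<\eta$ whenever $x$ shadows $p\in B$.
\end{theorem}

\begin{proof}
Enumerate the rational points of $M^2$, and let $N_k$ consist of the first $k$. Suppose that every $N_k$ has a strict representation $f_k$ for which no $\Phi$ exists.

\emph{Step 1. Normalization.} We minimize the lengths of vectors over an orbit, in the manner of G.~Kempf and L.~Ness \cite{KN}. Let $\mu$ be the Gaussian probability measure on $M^2$, and let $r_k(p)$ be the first point of $N_k$ nearest to $p$. Then $r_k(p)\to p$, and for large $k$ all fibers of $r_k$ have measure at most $1/2$. Put
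\[
E_k(g)=\int\log|g\xi(f_k(r_k(p)))|\,d\mu(p),\qquad g\in G.
\]
For distinct $a,b\in N_k$ we have
\[
|g\xi(f_k(a))|\,|g\xi(f_k(b))|\geq|Q(f_k(a)-f_k(b))|/2>0.
\]
So any two of the numbers $\log|g\xi(f_k(a))|$ have sum at least $2C_k$, with $C_k$ independent of $g$. If one of them equals $C_k-s$ with $s>0$, then all others are at least $C_k+s$. Hence $E_k\geq C_k$.

Choose $g_k$ with $E_k(g_k)<\inf E_k+1$. Complex conjugation in the first factor of $V$ and isometries of the second factor do not change $E_k$. So we may assume that $g_k$ satisfies inequality \eqref{mono} of Lemma \ref{angle}. We may also assume that, for the $j$th point $a$ of $N_k$, the vector $w_{g_k}(f_k(a))$ lies in the span of the first $j$ basis vectors. By Lemma \ref{angle}, the functions $\tau_{g_k}$ can be chosen uniformly bounded. After passing to a subsequence, the limits
\[
F(a)=\lim F_{g_k}(f_k(a)),\qquad\tau(a)=\lim\tau_{g_k}(f_k(a))
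\]
exist for all rational $a$, and $\tau$ is monotone.

\emph{Step 2. The limit map.} For $p\in M^2$ put $\tau^-(p)=\sup_{a\ll p}\tau(a)$ and $\tau^+(p)=\inf_{p\ll b}\tau(b)$, where $a,b$ are rational. Call $p$ \emph{regular} if these numbers agree. Both functions are semicontinuous, and $p\ll q$ implies $\tau^+(p)\leq\tau^-(q)$. So each line parallel to the $t$-axis has at most countably many irregular points, and almost every point is regular. We claim:
\begin{itemize}
\item[$(*)$] Let $p$ be regular and $x_k\in M$. Suppose that, for all rational $a\ll p\ll b$, we have $f_k(a)\leq x_k\leq f_k(b)$ for large $k$. Then $F_{g_k}(x_k)$ and $\tau_{g_k}(x_k)$ converge to limits $F(p)$ and $\tau(p)=\tau^\pm(p)$ depending only on $p$.
\end{itemize}
Indeed, \eqref{mono} gives $\limsup|F_{g_k}(x_k)-F(a)|\leq\sqrt2(\tau(b)-\tau(a))$, and the right side can be made arbitrarily small. The same estimate shows that $F$ is continuous on the set of regular points.

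Statement $(*)$ applies to $x_k=f_k(a_k)$ whenever $a_k\in N_k$ tend to $p$. Distinct points with $Q(p-q)\geq0$ can be approximated by comparable pairs, and those with $Q(p-q)\leq0$ by incomparable pairs. Using Lemma \ref{angle}, we get for regular $p,q$:
\begin{equation}\label{signs}
\begin{aligned}
Q(p-q)\geq0&\ \Longrightarrow\ \ip{F(p)}{F(q)}\geq0,\\
Q(p-q)\leq0&\ \Longrightarrow\ \ip{F(p)}{F(q)}\leq0\ \text{ and }\ |\tau(p)-\tau(q)|\leq\pi.
\end{aligned}
\end{equation}
In particular, tangent regular points have orthogonal images.

\emph{Step 3. The limit is not degenerate.} Suppose that an isotropic subspace $W$ satisfies $F(p)\in W^\perp$ almost everywhere, and $F(p)\in W$ on a set of measure $\rho>0$. Let $J(a,w)=(-a,w)$. In the Hilbert sense, $V$ is an orthogonal sum $W\oplus JW\oplus R$, and $W^\perp=W\oplus R$. The operator $h$ acting on these summands as $\varepsilon$, $1/\varepsilon$ and $1$ belongs to $G$. For $0<\varepsilon<1$, bounded convergence gives
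\[
E_k(hg_k)-E_k(g_k)\longrightarrow\int\log\frac{|hF(p)|}{|F(p)|}\,d\mu(p)\leq\rho\log\varepsilon.
\]
For small $\varepsilon$ this contradicts the choice of $g_k$. So no such $W$ exists.

\emph{Step 4. Identification of the limit.} Let $V_0=\CC\times\R\times\R^2$ be the span of $\xi(M^2)$, and let $\mathcal Q$ be the set of classes of its rational null vectors. The isometry group of $V_0$ is transitive on the real null quadric, and $\mathcal Q$ is countable and dense in that quadric. So there is an isometry $\gamma$ of $V_0$ such that for every $z\in\mathcal Q$ we have $\gamma z=[\xi(p)]$ with $p$ regular; almost every $\gamma$ will do. Put $\varphi(z)=[F(p)]$.

The map $\varphi$ is continuous and preserves orthogonality, so Lemma \ref{class} applies. Its first alternative extends by continuity to all regular points, and is excluded by Step 3. The second alternative gives a linear isometric embedding $\iota:V_0\to V$ with $[F(p)]=[\iota\xi(p)]$ for all regular $p$. Both $V_0$ and $\iota V_0$ lie in a finite-dimensional subspace $\CC\times U$, so Witt's theorem extends $\iota$ to an element of $G$.

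Thus $F(p)=\pm F_\iota(p)$. By \eqref{signs}, the sign is the same at any two incomparable regular points, and hence at all regular points. Replacing $\iota$ by $-\iota$ if necessary, we get $F=F_\iota$ at regular points, and so $\tau-\tau_\iota\in2\pi\mathbb Z$ there. By \eqref{signs} and Lemma \ref{angle}, this difference also agrees at incomparable regular points. So we may take $\tau_\iota=\tau$ at all regular points. In particular, $\tau_\iota$ is increasing rather than decreasing. Since it is continuous, squeezing between nearby regular points shows that every point of $M^2$ is regular.

\emph{Step 5. Conclusion.} Let $x$ shadow $p\in B$ with respect to $f_k$. By $(*)$ and compactness of the closure of $B$, both $F_{g_k}(x)-F_\iota(p)$ and $\tau_{g_k}(x)-\tau_\iota(p)$ tend to zero, uniformly in $x$ and $p$. So for large $k$ the null vector $\iota^{-1}F_{g_k}(x)$ is a positive multiple of $\xi(\Phi(x))$ for a unique point $\Phi(x)$, and $\Phi(x)-p$ tends to zero uniformly.

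The map $\Phi$ is injective and preserves the sign of $Q$ on differences. The numbers $\tau_\iota(\Phi(x))$ and $\tau_{g_k}(x)$ are congruent modulo $2\pi$ and are both close to $\tau_\iota(p)$, so they are equal. Since $\tau_\iota$ and $\tau_{g_k}$ are strictly increasing, $\Phi$ is an order embedding. This contradicts the choice of $f_k$.
\end{proof}

\section{Lemmas}\label{Lemmas}

\begin{lemma}\label{angle}
Let $g\in G$. Then $|\tau_g(p)-\tau_g(q)|$ is less than $\pi$ for incomparable $p,q$, and less than $2\pi$ for all $p,q$. After composing $g$ with complex conjugation if necessary, $\tau_g$ is strictly increasing and
\begin{equation}\label{mono}
|F_g(q)-F_g(p)|\leq\sqrt2\,(\tau_g(q)-\tau_g(p))\qquad\text{for }p\leq q.
\end{equation}
\end{lemma}

\begin{proof}
Let $p,q$ be incomparable. Every $x\neq p$ on the segment joining them has $\ip{F_g(p)}{F_g(x)}<0$, so $\cos(\tau_g(p)-\tau_g(x))>-1$. The first bound follows by continuity. The second follows because any two points are incomparable with some third point.

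Differentiate $F_g$ at $p$ in a direction $d\gg0$. We have $\ip\xi\xi=\ip\xi{\xi'}=0$ and $\ip{\xi'}{\xi'}=-Q(d)$. Hence $\ip{F_g'}{F_g'}<0$, that is, $|w_g'|<|\tau_g'|$. The set of pairs $(p,d)$ is connected, so $\tau_g'$ has a constant sign, which we can make positive. Integration gives \eqref{mono} for $p\ll q$, and continuity gives it for $p\leq q$. As $F_g$ is injective, $\tau_g$ is strictly increasing.
\end{proof}

We equip $\R^2\otimes\R^2$ with the form $\ip{a\otimes b}{a'\otimes b'}=\det(a,a')\det(b,b')$. Its null classes are the pairs $([a],[b])\in\PP^1\times\PP^1$. Two such pairs are orthogonal iff they share a coordinate.

\begin{lemma}\label{grid}
Let $z_{ij}$, $i\in I$, $j\in J$, be null vectors of $V$ that are orthogonal whenever their first indices or their second indices agree. Suppose that $\ip{z_{00}}{z_{11}}\neq0\neq\ip{z_{01}}{z_{10}}$, and let $S$ be the span of these four vectors.
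\begin{enumerate}
\item One can identify $S$ with $\R^2\otimes\R^2$ so that $[z_{ij}]=(\alpha_i,\beta_j)$ for all $i,j$, where $\alpha_i,\beta_j\in\PP^1$.
\item Every null vector $z\in V$ has a nonzero projection on $S$. The pairs in $\PP^1\times\PP^1$ orthogonal to $z$ form either the graph of a M\"obius map, or a \emph{cross} $(\{\alpha\}\times\PP^1)\cup(\PP^1\times\{\beta\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling, the four vectors have the same Gram matrix as the standard basis $e_i\otimes e_j$. By (V1), $z_{i0}$ lies in the span of $z_{00},z_{10}$, and $z_{i1}$ lies in the span of $z_{01},z_{11}$. Being orthogonal, they have classes $(\alpha_i,[e_0])$ and $(\alpha_i,[e_1])$ with the same $\alpha_i$. By (V1) again, $[z_{ij}]\in\{\alpha_i\}\times\PP^1$ for every $j$. Exchanging the roles of the indices proves (1).

The projection in (2) is nonzero by (V3). So orthogonality to $z$ is a nontrivial bilinear equation. It defines a graph if its rank is two, and a cross if its rank is one.
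\end{proof}

The next lemma is a relative of the theorems on maps preserving light-like separation; compare \cite{Al} and M.~Mori and P.~\v Semrl \cite{MS}. The set $\mathcal Q$ from Step 4 carries the topology of the real projective space.

\begin{lemma}\label{class}
Let $\varphi$ be a continuous map from $\mathcal Q$ to the null classes of $V$ which takes orthogonal pairs to orthogonal pairs. Then one of the following holds:
\begin{enumerate}
\item for some isotropic subspace $W$, the map $\varphi$ takes $\mathcal Q$ into $W^\perp$, and a nonempty open subset of $\mathcal Q$ into $W$;
\item $\varphi$ is induced by a linear isometric embedding $V_0\to V$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{line} of $\mathcal Q$ is a rational isotropic subspace of dimension two. Every point lies on infinitely many lines, and every line has a point orthogonal to a given point. If all values of $\varphi$ are mutually orthogonal, then (1) holds for their span. Otherwise there are pairs $a,b$ with $\varphi(a)\not\perp\varphi(b)$, which we call \emph{good}. Put $C(a,b)=\mathcal Q\cap\{a,b\}^\perp$.

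\emph{Case 1. The map $\varphi$ is constant on $C(a,b)$ for every good pair.} Fix a good pair, and let $e$ be the constant value. Every $a'\perp a$ lies on a line through $a$, and this line meets $C(a,b)$. Hence $\varphi(a')\perp e$. Similarly, $\varphi(b')\perp e$ for every $b'\perp b$.

Given $x\in\mathcal Q$, take a line through $x$ and points $a'\perp a$, $b'\perp b$ on it. If $\varphi(a')\neq\varphi(b')$, then $\varphi(x)$ lies in their span by (V1). If $\varphi(a')=\varphi(b')$, then this value equals $e$ by (V2). In both cases $\varphi(x)\perp e$.

Fix $c\in C(a,b)$. Any $c'\in\mathcal Q$ near $c$ is the image of $c$ under a rational isometry near the identity. To see this, choose close rational representatives of $c,c'$ and a fixed rational null vector $d\not\perp c$, and compose the reflections along $c-d$ and $c'-d$. So $c'\in C(a',b')$ for a pair near $a,b$, which is good by continuity. Now $e$ and $\varphi(c')$ are orthogonal to each other and to $\varphi(a'),\varphi(b')$. By (V2), $\varphi(c')=e$. Thus (1) holds with $W=e$.

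\emph{Case 2. For some good pair there are $c,c'\in C(a,b)$ with different images.} These images are not orthogonal, by (V2). The span $S_0$ of $a,b,c,c'$ can be identified over $\QQ$ with $\R^2\otimes\R^2$, and $V_0=S_0\oplus\R e$, where $e\perp S_0$ is rational and $\ip ee>0$. By Lemma \ref{grid},
\[
\varphi(u,v)=(\alpha(u),\beta(v))\qquad\text{for }u,v\in\PP^1(\QQ),
\]
inside a subspace $S\subseteq V$. The maps $\alpha,\beta$ are continuous, with $\alpha(0)\neq\alpha(\infty)$ and $\beta(0)\neq\beta(\infty)$.

The remaining points of $\mathcal Q$ are $[A+e]$, where $A\in S_0$ is rational and $\ip AA=-\ip ee$. The pairs $(u,v)$ orthogonal to such a point form the graph of a rational M\"obius map. The set $H$ of these maps is nonempty. It is closed under composition with $\mathrm{PSL}_2(\QQ)$ on either side, since $\mathrm{SL}_2(\QQ)\times\mathrm{SL}_2(\QQ)$ acts on $S_0$ by isometries. By Lemma \ref{grid}, for each $h\in H$ all pairs $(\alpha(u),\beta(h(u)))$ lie on one graph of a M\"obius map or on one cross.

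We show that $\alpha$ is injective. Suppose that $\alpha(u_1)=\alpha(u_2)$ with $u_1\neq u_2$, and let $O$ be the nonempty open set where $\alpha\neq\alpha(u_1)$. Since $\mathrm{PSL}_2(\QQ)$ is doubly transitive, some $h\in H$ sends $u_1,u_2$ to $0,\infty$. So does $\lambda^2h\in H$, for every rational $\lambda\neq0$. Each of these maps must give a cross containing $\{\alpha(u_1)\}\times\PP^1$, so $\beta$ is constant on each set $\lambda^2h(O)$. The set $h(O)$ contains an interval, and overlapping dilates of this interval cover a half-line. Continuity gives $\beta(0)=\beta(\infty)$, a contradiction. Likewise, $\beta$ is injective.

Therefore crosses do not occur, and every $\beta\circ h$ is $\alpha$ followed by a M\"obius map. Comparing $h$ with $h\circ g$, we see that the same is true of $\alpha\circ g$ for all $g\in\mathrm{PSL}_2(\QQ)$. Choose the coordinate on the target so that $\alpha$ fixes $0,1,\infty$. Then
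\[
\alpha(u+r)=\lambda_r\alpha(u)+\alpha(r),\qquad\alpha(4u)=\alpha(4)\alpha(u),
\]
with $\lambda_r\neq0$. These identities give $\lambda_r^4=\lambda_{4r}=\lambda_r$, so $\lambda_r=1$. Hence $\alpha$ is additive, and $\alpha(u)=u$. We conclude that $\alpha$ and $\beta$ are M\"obius maps. Thus on $S_0$ the map $\varphi$ is induced by a linear map $\iota:S_0\to S$ that multiplies the form by some $\sigma\neq0$.

The rational null vectors of $S_0$ orthogonal to $A$ span $S_0\cap A^\perp$. Therefore $\varphi([A+e])=[\iota A+Y_A]$ for some $Y_A\in S^\perp$. As this vector is null, $\ip{Y_A}{Y_A}=\sigma\ip ee$. By (V3) we have $\sigma>0$, and we rescale to $\sigma=1$. If $A+e\perp A'+e$, then also $\ip{Y_A}{Y_{A'}}=\ip ee$, so $Y_A=Y_{A'}$.

Finally, the orthogonality graph on $\mathcal Q\setminus S_0$ is connected. Indeed, if $p\not\perp p'$, then $C(p,p')$ spans $\{p,p'\}^\perp$. So it has a point outside $S_0$, unless $p'$ is the mirror image of $p$ in $S_0$. In that exceptional case, first replace $p'$ by a neighbor outside $S_0$. Hence $Y_A$ is a constant vector, and taking it as $\iota e$ proves (2).
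\end{proof}

We turn to the two rules.

\begin{lemma}[Crossing rule]\label{cross}
Let $a,a',b,b'\in M$. If the pairs $a,b$ and $a',b'$ are comparable, while the pairs $a,b'$ and $a',b$ are not, then
\[
0\leq Q(a-b)\leq2\,|a-a'|\,|b-b'|.
\]
\end{lemma}

\begin{proof}
We have
\[
Q(a-b)+Q(a'-b')-Q(a-b')-Q(a'-b)=-2Q(a-a',b-b'),
\]
and each of the four summands on the left, taken with its sign, is nonnegative.
\end{proof}

For $p=(t,x)$ and a unit vector $m\in\ell^2$, put $p(m)=t+x\cdot m$. This is the right end point of the projection of the ball on the line with direction $m$. We have $p\leq q$ iff $p(m)\leq q(m)$ for all $m$.

\begin{lemma}\label{ptolemy}
For $d\geq0$ in $M$ and unit vectors $m_1,m_2,m_3$,
\[
\sqrt{d(m_1)}\,|m_2-m_3|\leq\sqrt{d(m_2)}\,|m_1-m_3|+\sqrt{d(m_3)}\,|m_1-m_2|.
\]
\end{lemma}

\begin{proof}
Let $d=(t,x)\neq0$, and put $c=(t+\sqrt{Q(d)})/2$ and $z=-x/(2c)$. Then $d(m)=c|m-z|^2$ for unit vectors $m$. So the claim is Ptolemy's inequality for $z,m_1,m_2,m_3$.
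\end{proof}

\begin{corollary}[Carousel rule for balls]\label{carousel}
Among any three vectors $d_1,d_2,d_3\geq0$ in $M$, one is at most twice the sum of the other two.
\end{corollary}

\begin{proof}
Otherwise there are unit vectors $m_j$ with $d_j(m_j)>2\sum_{i\neq j}d_i(m_j)$, and they are necessarily distinct. Put $a_{ij}=d_i(m_j)|m_k-m_l|^2$, where $\{j,k,l\}=\{1,2,3\}$. Then $a_{jj}>2\sum_{i\neq j}a_{ij}$ for every $j$. But Lemma \ref{ptolemy} gives $a_{ii}\leq2\sum_{j\neq i}a_{ij}$ for every $i$. Summing each family of inequalities yields a contradiction.
\end{proof}

\section{Recognition of sphere orders}\label{Recognition}

Arithmetic will be encoded by cross-ratios, in the tradition of von Staudt and N.E.~Mn\"ev \cite{Mn}. We use the convention
\[
\crr(a,b,c,d)=\frac{(b-a)(d-c)}{(c-a)(d-b)}.
\]
For distinct points $v_i$ of a projective line, direct calculation gives
\begin{equation}\label{ident}
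\begin{aligned}
\crr(v_2,v_1,v_4,v_3)+\crr(v_1,v_4,v_3,v_2)&=1,\\
\crr(v_2,v_1,v_5,v_3)\cdot\crr(v_3,v_1,v_5,v_4)&=\crr(v_2,v_1,v_5,v_4).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{normal}, we may start with a system $\mathcal E$ of size $m$, consisting of equations $x_i+x_j=1$ and $x_ix_j=x_l$, and with a rational vector $x^0$. If $\mathcal E$ is solvable, then it has a solution within $m^{-K}$ of $x^0$. Both vectors have entries in $[c_0,1-c_0]$. Here $c_0$ is absolute, and the constant $K$ will be chosen in Step 2.

\emph{Step 1. The base configuration.} Let $x$ be any vector with entries in $[c_0,1-c_0]$, and put $\omega(s)=s/(1+s)$. Applying $\omega$ to each entry, we assign increasing lists of numbers to the variables and the equations. The variable $x_i$ gets the list $(u_1,\dots,u_4)=\omega(0,x_i,1,\infty)$, whose cross-ratio is $x_i$. An equation gets the list $(v_1,v_2,\dots)$ shown below, and each of its variables gets a sequence $\pi$ of four indices.
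\[
\begin{array}{c|c|ccc}
\text{equation}&\text{list}&\pi\text{ for }x_i&\pi\text{ for }x_j&\pi\text{ for }x_l\\ \hline
x_i+x_j=1&\omega(0,x_i,1,\infty)&2,1,4,3&1,4,3,2&\\
x_ix_j=x_l&\omega(0,x_ix_j,x_j,1,\infty)&2,1,5,3&3,1,5,4&2,1,5,4
\end{array}
\]
Entries of the same list differ by at least an absolute constant $c_1\in(0,1)$.

For an occurrence of a variable in an equation, let $h$ be the M\"obius map with $h(u_a)=v_{\pi(a)}$ for $a=1,2,3$. It reverses the cyclic order of these three points and is not monotone on them. Hence
\[
h(u)=v_0+\frac{y_0^2}{u-u_0},\qquad y_0>0,
\]
and $u_0$ lies between $u_a$ and $u_{a+1}$ for the unique $a$ with $\pi(a)<\pi(a+1)$. We call $p=[u_0,v_0,y_0]$ the \emph{link} of the occurrence. It satisfies
\begin{equation}\label{link}
Q([u,v,0]-p)=(u-u_0)(v-h(u)).
\end{equation}
If $x$ solves $\mathcal E$, then comparing cross-ratios gives $h(u_4)=v_{\pi(4)}$ as well. By compactness, links are bounded and depend on $x$ in a Lipschitz way, and $y_0$ is bounded away from zero, all with absolute constants.

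For every variable $i$ and every equation $e$, the \emph{block} $(i,e)$ consists of all points $[u_a,v_b,0]$ formed from their lists, together with the link if $x_i$ occurs in $e$. We move this block by the order automorphism
\[
[u,v,y]\mapsto[s_i^2u+a_i,\ r_e^2v+b_e,\ s_ir_ey],
\]
with parameters $s_i,a_i,r_e,b_e\in[1,2]$. The resulting points are the \emph{base points}. Those with $y=0$ form a rectangular \emph{grid}, with four columns for each variable and four or five rows for each equation. A pair of base points is \emph{prescribed} if it consists of two grid points in a common row or column, or of a link and one of the four points $[u_a,v_{\pi(a)},0]$ of its block.

All base points, with their unit neighborhoods, lie in a bounded set $B$ independent of $\mathcal E$. Fix a rational $\eta>0$, sufficiently small in terms of $c_1$ and $B$, and take $N$ from Theorem \ref{rigid}. This is one fixed finite set, which is built into the reduction.

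\emph{Step 2. The poset.} Let $p^0$ denote the base points obtained from $x^0$, with each $y_0$ rounded to a rational number within $m^{-K}$. We want the following polynomials in the parameters to stay away from zero:
\begin{itemize}
\item the differences between columns of distinct variables, and between rows of distinct equations;
\item $Q(p^0-a)$, for a base point $p$ and $a\in N$;
\item $Q(p^0-q^0)$, for a link $p$ and a base point $q$ of another block.
\end{itemize}
Each involves at most eight parameters and has degree at most two in each. Each also has a coefficient bounded away from zero. Indeed, some monomial $a_i$, $b_e$ or $a_ib_e$ has coefficient $\pm1$, except when the two blocks in the last item share a variable or an equation. Suppose that they share the variable $i$, that $p$ is in the block $(i,e)$, and that the points before moving are $[u,v,y]$ and $[u',v',y']$. The coefficients of $s_i^2b_e$ and $s_i^2r_e^2$ are then $u-u'$ and $(u-u')v-y^2$, and they cannot both be small. The other case is symmetric.

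By Lemma \ref{generic}, we can compute parameters for which all these polynomials have absolute value at least $m^{-K_0}$, where $K_0$ does not depend on $K$. We take $K$ sufficiently larger than $K_0$.

Suppose for the moment that $x$ is a solution within $m^{-K}$ of $x^0$, and build the base points from $x$ with the same parameters. Let $k$ be an integer, polynomial in the input length, to be specified in Step 4. Put $\delta_j=\delta^{3^j}$ for a sufficiently small $\delta>0$. To every grid point $z$ attach the \emph{satellites}
\[
z_j^\pm=z\pm(\delta_j,0,0),\qquad z_j^*=z+(0,0,\delta_j),\qquad0\leq j\leq k,
\]
written in the coordinates $(t,x_1,x_2)$. Let $P$ consist of $N$, the base points and the satellites. The order of $P$ is given by the following rules, which do not refer to $x$.
\begin{enumerate}
\item The order on $N$ is known. A pair from the last two items above compares as it does for the points $p^0$. So does a pair of grid points, because the rows and the columns keep their order.
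\item A link compares with the grid points of its block according to \eqref{link}. The signs of $u_a-u_0$ and $v_b-v_{\pi(a)}$ are determined by $\pi$, and a comparable grid point is above the link iff $u_a>u_0$.
\item A pair of distinct points that contains a base point and is not prescribed is not tangent. In such a pair, a grid point can be replaced by any of its satellites without changing the relation.
\item Let a link $p$ and a grid point $z$ form a prescribed pair. If $z<p$, then $z_j^-$ and $z_j^*$ are below $p$, and $z_j^+$ is incomparable with $p$. The case $p<z$ is dual.
\item Let $z+d$ be $z$ or one of its satellites, and similarly for $w+d'$. If $w=z$, we compare $d$ with $d'$. If $w<z$ share a row or a column, write $d-d'=(s,0,r)$ and let $T>0$ be the difference of their radii. Then $w+d'\leq z+d$ if $2Ts+s^2-r^2\geq0$, and otherwise the two are incomparable. Here $2Ts$ contains only odd powers of $\delta$, and $s^2-r^2$ only even powers. So the sign of the lowest term does not depend on $T$.
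\end{enumerate}

The reduction applies these rules whether or not $\mathcal E$ is solvable, which takes polynomial time. If $\mathcal E$ is solvable, the result is a circle order by construction. If the rules do not define a partial order, then $\mathcal E$ is unsolvable, and we output the fixed poset of Theorem \ref{cube}. Otherwise we output $P$. It remains to show that if $P$ is a sphere order, then $\mathcal E$ is solvable.

\emph{Step 3. Squaring the error.} Take a strict representation of $P$. By rules (1) and (3), the images of a base point $p$ and of its satellites all shadow $p^0$. By Theorem \ref{rigid}, there is a representation of $P\setminus N$ in which all of them lie within $\eta$ of $p^0$. From now on we identify elements with their images in this representation.

Let $\varepsilon_j$ be the largest difference between the radii of $z_j^+$ and $z_j^-$, over all grid points $z$. Then $\varepsilon_0\leq2\eta$. The order interval between $z_j^-$ and $z_j^+$ has diameter at most $\sqrt2\varepsilon_j$, and it contains $z$, $z_j^*$ and $z_{j+1}^\pm$. We claim that
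\begin{equation}\label{square}
\varepsilon_{j+1}\leq8\varepsilon_j^2/c_1.
\end{equation}

Fix $z$, and choose another grid point $w$ in the same block and row. Let $a=w_{j+1}^-$ if $w<z$, and $a=w_{j+1}^+$ if $w>z$. By rule (5), the Crossing rule applies to $a$, $a'=w_j^*$, $b=z_{j+1}^\pm$ and $b'=z_j^*$, for both signs. Thus
\[
0\leq Q(z_{j+1}^\pm-a)\leq4\varepsilon_j^2.
\]
Subtracting these two values, we get $|Q(d,n)|\leq4\varepsilon_j^2$, where
\[
d=z_{j+1}^+-z_{j+1}^-,\qquad n=\pm(z_{j+1}^++z_{j+1}^--2a).
\]
With a suitable sign, $n$ is within $4\eta$ of a vector $[u,0,0]$ with $u\geq2c_1$. A grid point in the same block and column similarly gives a vector $n'$ within $4\eta$ of $[0,v,0]$, where $v\geq2c_1$. Since $\eta$ is small, $n+n'=(t',x')$ satisfies $t'-|x'|\geq c_1$. Let $t_d$ be the first coordinate of $d$. As $d\geq0$, we obtain
\[
c_1t_d\leq Q(d,n+n')\leq8\varepsilon_j^2,
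\]
which proves \eqref{square}. For $\eta\leq c_1/32$ it follows that $\varepsilon_k\leq2^{-2^k}$.

Now let $z,q$ be a prescribed pair, where $z$ is a grid point. Then $q$ is comparable with $z$, and incomparable with one of $z_k^\pm$. All these points lie in a fixed bounded set, so
\begin{equation}\label{almost}
0\leq Q(z-q)\leq C'\,2^{-2^k}
\end{equation}
with an absolute constant $C'$.

\emph{Step 4. The exact solution.} Let $\nu$ be the number of base points. An isometry of $\ell^2$ fixing $\R^2$ moves them into $M^{\nu+2}$. Consider the polynomial $\sum Q(p-q)^2$, summed over the prescribed pairs, on the product of the balls $|p-p^0|\leq\eta$ in this space. Its description has polynomial length and does not involve $k$. By Theorem \ref{gap}, we can choose a polynomial value of $k$ for which \eqref{almost} forces the minimum to be zero. We replace the base points by a minimizer, so that all prescribed pairs are exactly tangent.

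Two grid points of one block, in different rows and columns, satisfy $|Q(z^0-w^0)|\geq c_1^2$. As $\eta$ is small, they are still not tangent. So Lemma \ref{grid} applies to the vectors $\xi(z)$, and assigns a point of $\PP^1$ to each column and each row. For the same reason, the four columns of a variable get distinct points, and so do the rows of an equation.

Define $x_i$ as the cross-ratio of the four points assigned to its columns. For a link $p$, the vector $\xi(p)$ is orthogonal to four pairs with distinct first coordinates and distinct second coordinates. These pairs do not lie on a cross, so they lie on the graph of a M\"obius map. Hence, for every equation containing $x_i$, the number $x_i$ is also the cross-ratio of its rows $\pi(1),\dots,\pi(4)$. By \eqref{ident}, the numbers $x_i$ solve $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Each class in question contains all circle orders and consists of sphere orders, so hardness follows from Theorem \ref{main}. Representability in $M^d$ is expressed by an existential sentence of length polynomial in $|P|$ and $d$. For sphere orders it suffices to take $d=|P|$.
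\end{proof}

\section{Example of a three-dimensional poset that is not representable by balls}\label{Example}

This section uses only Lemma \ref{ptolemy} and the Carousel rule for balls.

\begin{proof}[Proof of Theorem \ref{cube}]
Let $n=298$, and suppose that $\{1,\dots,n\}^3$ has a strict representation. A \emph{line} of direction $i$ is obtained by fixing the other two coordinates, and a \emph{layer} of direction $i$ by fixing the $i$th coordinate. The \emph{increment} of a line or a layer is the image of its top minus the image of its bottom. If a line lies in a layer, then its increment is at most that of the layer.

At each element, apply Corollary \ref{carousel} to the increments of the three lines through it. For some direction $i$, the increment of the line of direction $i$ is at most four times the increment of the layer of direction $i$ through this element. Color the element by such an $i$. Some color $i$ is used at least $n^3/3$ times, so some line of direction $i$ contains $100$ elements of color $i$.

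By a Lorentz transformation and a dilation, we may assume that the increment of this line is $(1,0)$. Let $x_1<\dots<x_{100}$ be the images of the chosen elements. Let $a_j\leq x_j\leq b_j$ be the images of the bottom and the top of their layers. Both $(a_j)$ and $(b_j)$ are increasing, and $(b_j-a_j)(m)\geq1/4$ for all unit vectors $m$. Since $a_{j+1}\not\leq b_j$, there is a unit vector $m_j$ with
\begin{equation}\label{wit}
x_j(m_j)\leq b_j(m_j)<a_{j+1}(m_j)\leq x_{j+1}(m_j).
\end{equation}
Put $s_j=\max_m(x_{j+1}-x_j)(m)$. This is at most twice the difference of the radii, so $\sum s_j\leq2$. We claim that
\begin{equation}\label{window}
1/4\leq3s_j+6s_{j+1}+3s_{j+2}\qquad\text{for }1\leq j\leq97.
\end{equation}
Summing these inequalities gives $97/4\leq24$, which is false. So it suffices to prove \eqref{window}, and by shifting indices we may take $j=1$.

Consider the vectors $\alpha=x_3-a_3\geq0$ and $\beta=b_2-x_2\geq0$, and write $\alpha_i=\alpha(m_i)$, $\beta_i=\beta(m_i)$. From \eqref{wit} and the properties of $a_j,b_j$ we obtain
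\begin{gather*}
\alpha_2+\beta_2\leq s_2,\qquad\alpha_1\leq s_1+s_2,\qquad\beta_3\leq s_2+s_3,\\
\beta_1\geq1/4-s_1,\qquad\alpha_3\geq1/4-s_3.
\end{gather*}
Apply Lemma \ref{ptolemy} to $\beta$ at $m_1$ and to $\alpha$ at $m_3$, and add the results:
\begin{multline*}
(\sqrt{\beta_1}-\sqrt{\alpha_1})\,|m_2-m_3|+(\sqrt{\alpha_3}-\sqrt{\beta_3})\,|m_1-m_2|\\
\leq(\sqrt{\alpha_2}+\sqrt{\beta_2})\,|m_1-m_3|\leq\sqrt{2s_2}\,\big(|m_2-m_3|+|m_1-m_2|\big).
\end{multline*}
So one of the two differences of square roots is at most $\sqrt{2s_2}$. This also holds if $m_1=m_2=m_3$, since then $\beta_1=\beta_2\leq s_2$. If it is the first difference, then
\[
1/4-s_1\leq\beta_1\leq2\alpha_1+4s_2\leq2s_1+6s_2.
\]
If it is the second, then similarly $1/4-s_3\leq2s_3+6s_2$. In both cases \eqref{window} follows.
\end{proof}

\section{Concluding Remarks}\label{CR}

By Theorem \ref{main}, every class of posets lying between the circle orders and the sphere orders is $\ER$-hard to recognize. In particular, unless $\mathrm P=\ER$, no such class is described by finitely many forbidden subposets.

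The set $N$ in Theorem \ref{rigid} comes from a compactness argument, and we have no estimate of its size.

\begin{problem}
For a fixed $B$, can $|N|$ be bounded by a polynomial in $1/\eta$?
\end{problem}

The posets in our reduction have unbounded height, because of the chains of satellites. We do not control their order dimension either.

\begin{problem}
Is recognition of sphere orders still hard for posets of bounded height, or for posets of order dimension three?
\end{problem}

Finally, we made no attempt to optimize the constant in Theorem \ref{cube}.

\begin{problem}
What is the smallest $n$ for which the product of three $n$-element chains is not a sphere order?
\end{problem}

\appendix

\section{}

Confining the variables to tiny known ranges is a familiar device; see M.~Abrahamsen, T.~Miltzow and N.~Seiferth \cite{AMS}. We prove the version that we need. The \emph{size} of a system is the total number of its variables and equations.

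\begin{lemma}\label{normal}
There is $c_0>0$ such that the following problem is $\ER$-hard for every fixed $K$. The input is a system of size $m$ of equations $x_i+x_j=1$ and $x_ix_j=x_l$, with no variable repeated in an equation, and a rational vector $x^0$ with entries in $[c_0,1-c_0]$. It is promised that if the system has a real solution, then it has one with entries in $[c_0,1-c_0]$ and within $m^{-K}$ of $x^0$. The question is whether it has a real solution.
\end{lemma}

\begin{proof}
Take an instance from Theorem \ref{ball}, and express membership in the ball by an equation with a slack variable. Introducing variables for intermediate values, we get equations of the forms $x=1$, $x+y=z$ and $xy=z$. Their number is at most $L$, and all solutions are bounded by $2^L$, where $L$ is polynomial in the input length.

Choose $r\geq L+2$. Add variables $\varepsilon_1=1/8$ and $\varepsilon_{j+1}=\varepsilon_j\varepsilon_1$ for $j<r$. Replace each old variable $x$ by $X=\varepsilon_rx$. The three kinds of equations become $X=\varepsilon_r$, then $X+Y=Z$, and the pair $XY=W$, $\varepsilon_rZ=W$ with a new variable $W$. In any solution the $\varepsilon_j$ are known exactly, and all other variables are within $4^{-r}$ of zero.

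Next write every variable as $X=2\bar x-1$, so that $\bar x\in[7/16,9/16]$ in any solution. The equations $X=1/8$, $X+Y=Z$ and $XY=Z$ become
\[
\bar x=\frac12+\frac1{16},\qquad\frac{\bar x}2+\frac{\bar y}2=\frac{\bar z}2+\frac14,\qquad\bar x\bar y+\frac12=\frac{\bar x}2+\frac{\bar y}2+\frac{\bar z}2.
\]
Both sides can be evaluated by equations of the permitted forms. Three variables with pairwise sums $1$ give the constant $1/2$. A sum $s=a+b$ is expressed by
\[
a+a'=1,\qquad qa'=b,\qquad q+q'=1,\qquad a'q'=s',\qquad s+s'=1.
\]
An equality $a=b$ is expressed by $a+c=1$ and $b+c=1$. This also supplies copies of repeated variables.

Every real solution of the new system gives a solution of the old one. Conversely, a solution of the old system extends to the new one. Each added variable is then one of finitely many fixed rational functions of at most three variables from $[7/16,9/16]$, and these functions take values in $(0,1)$ on that cube. Compactness gives $c_0$ and a common Lipschitz constant.

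Define $x^0$ by the same formulas, using the exact values of the $\varepsilon_j$ and zero for all other capital variables. The error in each coordinate is $O(4^{-r})$, while $m=O(r)$. So it suffices to take $r$ larger than a constant depending on $K$.
\end{proof}

\section{}

\begin{lemma}\label{generic}
Suppose we are given $n$ rational polynomials, each involving at most eight variables, with degree at most two in each variable, and with some coefficient of absolute value at least $c$. Then one can compute in polynomial time rational values of the variables in $[1,2]$ at which all the polynomials have absolute value at least $c'c\,n^{-16}$, where $c'>0$ is absolute.
\end{lemma}

\begin{proof}
Fix the variables one at a time, choosing among $2n+1$ equally spaced values in $[1,2]$. Suppose a polynomial involves the current variable and has a coefficient of absolute value at least $\gamma$. View it as a polynomial in the remaining variables. One of its coefficients is then a polynomial of degree at most two in the current variable, which itself has a coefficient of absolute value at least $\gamma$.

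By Lagrange interpolation, its absolute value is less than $c''\gamma/n^2$ for at most two of the candidates, where $c''>0$ is absolute. So some candidate is suitable for all $n$ polynomials. Each polynomial suffers this loss at most eight times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} M.~Abrahamsen, T.~Miltzow and N.~Seiferth, \emph{Framework for $\ER$-completeness of two-dimensional packing problems}, Proceedings of FOCS 2020.

\bibitem{AB} K.~Adaricheva and M.~Bolat, \emph{Representation of convex geometries by circles on a plane}, arXiv:1609.00092, 2016.

\bibitem{Al} A.D.~Alexandrov, \emph{A contribution to chronogeometry}, Canad. J. Math. 19 (1967), 1119--1128.

\bibitem{BLMS} L.~Bombelli, J.~Lee, D.~Meyer and R.D.~Sorkin, \emph{Space-time as a causal set}, Phys. Rev. Lett. 59 (1987), 521--524.

\bibitem{BW} G.~Brightwell and P.~Winkler, \emph{Sphere orders}, Order 6 (1989), 235--240.

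\bibitem{Ca} J.~Cardinal, \emph{The complexity of intersection graphs of lines in space and circle orders}, preprint, 2024.

\bibitem{Ce} T.E.~Cecil, \emph{Lie Sphere Geometry}, second edition, Springer, 2008.

\bibitem{DM} B.~Dushnik and E.W.~Miller, \emph{Partially ordered sets}, Amer. J. Math. 63 (1941), 600--610.

\bibitem{FFT} S.~Felsner, P.C.~Fishburn and W.T.~Trotter, \emph{Finite three dimensional partial orders which are not sphere orders}, Discrete Math. 201 (1999), 101--132.

\bibitem{FT} P.C.~Fishburn and W.T.~Trotter, \emph{Geometric containment orders: a survey}, Order 15 (1999), 167--182.

\bibitem{JPT} G.~Jeronimo, D.~Perrucci and E.~Tsigaridas, \emph{On the minimum of a polynomial function on a basic closed semialgebraic set and applications}, SIAM J. Optim. 23 (2013), 241--255.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, in Algebraic Geometry, Lecture Notes in Math. 732, Springer, 1979, 233--243.

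\bibitem{Me93} D.A.~Meyer, \emph{Spherical containment and the Minkowski dimension of partial orders}, Order 10 (1993), 227--237.

\bibitem{Me26} D.A.~Meyer, \emph{The Boolean lattice $\mathcal B_6$ is not a sphere order}, arXiv:2610.02329, 2026.

\bibitem{Mn} N.E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, in Topology and Geometry -- Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 527--544.

\bibitem{MS} M.~Mori and P.~\v Semrl, \emph{Optimal version of the fundamental theorem of chronogeometry}, preprint, 2024.

\bibitem{Sc} M.~Schaefer, \emph{Realizability of graphs and linkages}, in Thirty Essays on Geometric Graph Theory (J.~Pach, ed.), Springer, 2013, 461--482.

\bibitem{SCM} M.~Schaefer, J.~Cardinal and T.~Miltzow, \emph{The existential theory of the reals as a complexity class: a compendium}, arXiv:2407.18006, 2024.

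\bibitem{SW} E.R.~Scheinerman and J.C.~Wierman, \emph{On circle containment orders}, Order 4 (1988), 315--318.

\bibitem{TGS} P.J.~Tanenbaum, M.T.~Goodrich and E.R.~Scheinerman, \emph{Characterization and recognition of point-halfspace and related orders}, in Graph Drawing 1994, Lecture Notes in Comput. Sci. 894, Springer, 1995.

\bibitem{Ze} E.C.~Zeeman, \emph{Causality implies the Lorentz group}, J. Math. Phys. 5 (1964), 490--493.

\end{thebibliography}
\end{document}
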